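# Jensen barycentres and the algebras of the valuation monad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia and Mislove determined the Eilenberg–Moore algebras of the $\mathcal K$-completions of the simple valuation monad, and left open the case of the monad $V$ of all continuous valuations. We determine the algebras and their morphisms for a class of monads containing $V$ and all of theirs. On consonant spaces we describe the $V$-algebras without reference to valuations. On locally compact sober spaces they are exactly the locally convex topological cones, which proves a conjecture of Cohen, Escardó and Keimel. On general spaces we construct a $V$-algebra that is not locally convex.

## 1. Introduction

All spaces are $T_0$ and are ordered by specialisation. The sets $\mathbb R_+$ and $\overline{\mathbb R}_+=[0,\infty]$ carry the Scott topology, and $0\cdot\infty=0$. Let $LX$ be the set of lower semicontinuous (lsc) maps $X\to\overline{\mathbb R}_+$.

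Let $VX$ be the space of continuous valuations on $X$, with subbasic open sets $[U>r]=\{\nu:\nu(U)>r\}$. Then $V$ is a monad on $\mathbf{TOP}_0$, with unit $\delta$, multiplication $m$, and action $f\mapsto f_*$ on maps. Its submonads of simple and of point-continuous valuations are $V_s$ and $V_p$.

A *topological cone* is a cone with jointly continuous addition and scalar multiplication. It is *weakly locally convex* if every point has a base of convex neighbourhoods. It is *locally convex* if these can be taken open, and *locally convex-compact* if they can be taken compact. A *Choquet barycentre* of $\nu\in VC$ is a point $b$ with $\Lambda(b)=\int\Lambda\,d\nu$ for all linear $\Lambda\in LC$.

### Previous results

* Building on Heckmann [H], Goubault-Larrecq and Jia [GJ19] identified the algebras of $V_s$ and $V_p$. Jia and Mislove [JM] treated the $\mathcal K$-completion $V_{\mathcal K}$ of $V_s$ for every K-category $\mathcal K$. Its algebras are the weakly locally convex $\mathcal K$-cones, and its algebra morphisms are the continuous linear maps. All these monads lie between $V_s$ and $V_p$.
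* Every $V$-algebra is a sober, weakly locally convex cone, and its structure map selects Choquet barycentres. Conversely, a cone is a $V$-algebra if Choquet barycentres exist, are unique, and depend continuously on the valuation. Continuity was known to be automatic for *locally linear* cones, those with a subbase of open half-spaces. Continuous linear maps were known to be algebra morphisms when lsc linear functionals separate points. These results are in [GJ19].
* Every sober, locally convex, locally convex-compact topological cone is a $V$-algebra [GJ24]. Goubault-Larrecq [G25] generalises this existence theorem to barycentric algebras, under hypotheses that include sobriety, local compactness and linear separation.

Cohen, Escardó and Keimel [CEK] conjectured that the $V$-algebras over stably compact spaces are the stably compact locally convex topological cones. Goubault-Larrecq [G25, Problems 6.43 and 6.46] asks whether weak local convexity implies local convexity, and whether every topological cone is weakly locally convex.

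### New results

Linear functionals turn out to be too scarce to describe all $V$-algebras. We use the two Jensen inequalities instead.

**Definition.** Let $C$ be a topological cone and $\nu\in VC$. A point $x\in C$ is

* a *lower point* of $\nu$ if $p(x)\le\int p\,d\nu$ for every sublinear $p\in LC$;
* an *upper point* of $\nu$ if $\int h\,d\nu\le q(x)$ whenever $q:C\to\overline{\mathbb R}_+$ is monotone and superlinear, $h\in LC$, and $h\le q$;
* a *Jensen barycentre* of $\nu$ if it is both.

The map $q$ need not be lsc. Every Jensen barycentre is a Choquet barycentre. A simple valuation $s=\sum a_i\delta_{x_i}$ has the Jensen barycentre $\bar s=\sum a_ix_i$.

**Definition.** Let $T$ be a submonad of $V$ given by subspaces $V_sX\subseteq TX\subseteq VX$. Call $T$ *splitting* if, whenever $\nu\in TX$, $g,h\in LX$ and $r<\int\max(g,h)\,d\nu$, there are $\nu_1,\nu_2\in TX$ with
$$\nu_1+\nu_2\le\nu,\qquad r<\int g\,d\nu_1+\int h\,d\nu_2 .$$

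We say that a topological cone *is a $T$-algebra* if it has a $T$-algebra structure extending $s\mapsto\bar s$. Every $T$-algebra arises from a unique topological cone in this way, by (F4) below.

**Theorem A.** *The monad $V$ is splitting, and so is every submonad between $V_s$ and $V_p$, in particular every $V_{\mathcal K}$. For a splitting monad $T$ and a topological cone $C$, the following are equivalent.*

1. *$C$ is a $T$-algebra.*
2. *There is a continuous linear map $\alpha:TC\to C$ with $\alpha(\delta_x)=x$ for all $x$.*
3. *$C$ is weakly locally convex and every $\nu\in TC$ has a Jensen barycentre.*

*The structure map is then unique, and sends $\nu$ to its unique Jensen barycentre. The morphisms of $T$-algebras are exactly the continuous linear maps.*

*If $C$ is locally convex, these conditions hold if and only if every $\nu\in TC$ has a Choquet barycentre.*

Condition 3 assumes neither uniqueness nor continuity of barycentres. On a large class of spaces it can be replaced by a geometric condition.

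A cone has the *Krein property* if, for every compact $Q$ and open $W\supseteq Q$, there is a compact convex $K$ with $Q\subseteq K\subseteq{\uparrow}\operatorname{conv}W$. A valuation $\nu$ is *tight* if, whenever $\nu(W)>r$, there is a compact $Q\subseteq W$ with $\nu(U)\ge r$ for all open $U\supseteq Q$. On a consonant space every continuous valuation is tight, since $\{U:\nu(U)>r\}$ is Scott open. Consonant spaces include all LCS-complete spaces, hence all quasi-Polish spaces [BGJL].

**Theorem B.** *Every $V$-algebra is sober and weakly locally convex, and has the Krein property. The converse holds for every topological cone on which all bounded continuous valuations are tight.*

**Theorem C.** *For a locally compact sober topological cone, the following are equivalent: being a $V$-algebra, weak local convexity, local convexity, and local convex-compactness. In particular, the Cohen–Escardó–Keimel conjecture holds.*

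The existence part of Theorem C overlaps with [GJ24, G25] for linearly separated cones. What is new is that no separation hypothesis is needed, and that local convexity is a consequence. The equivalence of the convexity conditions is a non-Hausdorff counterpart of theorems of Lawson [L] and Roberts [Rb] on compact convex sets.

**Theorem D.**

1. *There is a $V$-algebra on which some Dirac valuation has two distinct Choquet barycentres. It is a sober, weakly locally convex topological cone that is not locally convex.*
2. *There is a topological cone that is not weakly locally convex.*

This answers both questions of [G25] negatively. Sober spaces belong to every K-category, so the word "weakly" cannot be removed from the Jia–Mislove theorem for any $\mathcal K$.

## 2. Preliminaries

We use the following known facts.

**(F1)** [H, GJ19] $VX$ is a sober topological cone. The integral $\int h\,d\nu$ is linear and preserves directed suprema in each argument, and it is lsc in $\nu$. Moreover,
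$$\int h\,d(f_*\nu)=\int h\circ f\,d\nu,\qquad \int h\,d(m\varpi)=\int\Big(\int h\,d\nu\Big)d\varpi(\nu).$$

**(F2)** [H, §3.3 and Theorem 4.2] Every continuous valuation is a directed supremum of bounded ones. A bounded $\nu\in VX$ has a unique finitely additive extension $\tilde\nu$ to the Boolean algebra generated by the open sets. For $E$ in this algebra, $\nu_E(U)=\tilde\nu(E\cap U)$ defines a continuous valuation.

**(F3)** (Sandwich theorems [Rt], [K08, §8].) On a cone with separately continuous operations, let $q\le p$ be maps to $\overline{\mathbb R}_+$, with $q$ monotone and superlinear and $p$ sublinear. There is a monotone linear $\Lambda$ with $q\le\Lambda\le p$. If $q$ is lsc, then $\Lambda$ can be taken lsc.

**(F4)** [GJ19] The $V_s$-algebras are exactly the weakly locally convex topological cones, with structure map $s\mapsto\bar s$.

**(F5)** [H] $V_pX$ is the sobrification of $V_sX$. In particular, every neighbourhood of $\nu\in V_pX$ contains a simple valuation $s\le\nu$.

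In a topological cone the operations are monotone and $0$ is the least element. If $x$ lies in an open set $W$, then $tx\in W$ for some $t\in(0,1)$.

For a convex upper set $A$ with $0\notin A$, put
$$M_A(x)=\sup\{r>0:x\in rA\},\qquad \sup\emptyset=0 .$$
This map is monotone and superlinear, because $rA+r'A\subseteq(r+r')A$. It is at least $1$ on $A$ and at most $1$ outside $A$. It is lsc if $A$ is open.

If $y\notin A$, then $M_A$ lies below the sublinear map $z\mapsto\inf\{t>0:z\le ty\}$. So (F3) gives:

**(S)** For $y\notin A$ there is a monotone linear $\Lambda$ with $\Lambda(y)\le1$ and $\Lambda\ge1$ on $A$. It can be taken lsc if $A$ is open.

Ultrafilter limits of numbers are taken in the usual compact Hausdorff topology of $[0,\infty]$.

**Lemma 1.** *Let $O$ be an open neighbourhood of $\nu\in VX$.*

*(a) There are finitely many reals $a_k>0$, open sets $W_k$ and bounded $\nu_k\in VX$ such that $\nu_k(W_k)>1$, $\sum a_k\nu_k\le\nu$, and $\sum a_k\mu_k\in O$ whenever $\mu_k(W_k)\ge1$ for all $k$.*

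*(b) If $\nu=\delta_x$, there is an open $W\ni x$ with $\{\mu:\mu(W)\ge1\}\subseteq O$.*

*Proof.* We may assume $O=\bigcap_{i=1}^n[U_i>r_i]$ with $r_i\ge0$. For (b), take $W=\bigcap U_i$.

For (a), we may assume that $\nu$ is bounded, by (F2). Choose $t\in(0,1)$ with $t\nu(U_i)>r_i$ for all $i$. Let the $E_k$ be the atoms of positive $\tilde\nu$-mass in the Boolean algebra generated by the $U_i$. Let $W_k$ be the intersection of those $U_i$ that contain $E_k$, or $X$ if there are none. Put $a_k=t\tilde\nu(E_k)$ and $\nu_k=\nu_{E_k}/a_k$.

Then $\nu_k(W_k)=1/t$ and $\sum a_k\nu_k=\nu$. If $\mu_k(W_k)\ge1$ for all $k$, then
$$\sum_k a_k\mu_k(U_i)\ge\sum_{E_k\subseteq U_i}a_k=t\nu(U_i)>r_i .\qquad\square$$

## 3. Proof of Theorem A

The first proposition gives automatic continuity. Its proof takes a lower limit of linear functionals, as in Γ-convergence.

**Proposition 2.** *Let $C$ be a weakly locally convex topological cone, $x$ a lower point of $\nu\in VC$, and $U\ni x$ open. There is an open $O\ni\nu$ such that every upper point of every $\mu\in O$ lies in $U$.*

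*If $C$ is locally convex, the same holds with "Choquet barycentre" in place of "upper point".*

*Proof.* We may assume $U\ne C$, so that $0\notin U$. Choose a convex neighbourhood $A\subseteq U$ of $x$. Replacing $A$ by ${\uparrow}A$, we may assume that it is an upper set. For the second assertion, take $A$ open.

Suppose the conclusion fails. For each open $O\ni\nu$, choose $\mu_O\in O$ with an upper point (respectively, a Choquet barycentre) $y_O\notin U$. By (S), choose a monotone linear $\Lambda_O$ with $\Lambda_O(y_O)\le1$ and $\Lambda_O\ge1$ on $A$. For the second assertion, take $\Lambda_O$ lsc. In either case,
$$\int g\,d\mu_O\le1\quad\text{for all }g\in LC\text{ with }g\le\Lambda_O. \tag{1}$$

Direct the sets $O$ by reverse inclusion, and fix an ultrafilter $\mathcal U$ containing all tails. For nonempty open $W\subseteq C$ and for $z\in C$, put
$$c(W)=\lim_{\mathcal U}\ \inf_{W}\Lambda_O,\qquad p(z)=\sup_{W\ni z}c(W).$$

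The map $p$ is lsc, and $p(0)=0$. It is homogeneous, since multiplication by $r>0$ is a homeomorphism and $c(rW)=rc(W)$. If $z+z'\in W$, choose open sets $W_1\ni z$ and $W_2\ni z'$ with $W_1+W_2\subseteq W$. Then
$$c(W)\le c(W_1)+c(W_2)\le p(z)+p(z').$$
Hence $p$ is sublinear. We have $p\ge1$ on the interior of $A$, and this interior contains $tx$ for some $t\in(0,1)$. Thus $p(x)>1$.

On the other hand, $p$ is the directed supremum of the finite maxima $g=\max_j a_j\chi_{W_j}$ with $0\le a_j<c(W_j)$, where the empty maximum is $0$. Each such $g$ satisfies $g\le\Lambda_O$ for $\mathcal U$-almost all $O$. Since $\mu_O\to\nu$ along $\mathcal U$, (1) and lower semicontinuity give $\int g\,d\nu\le1$. Therefore $\int p\,d\nu\le1<p(x)$, although $x$ is a lower point of $\nu$. $\square$

**Corollary 3.** *On a weakly locally convex topological cone $C$, Jensen barycentres are unique. The valuations that have one form a subcone of $VC$, on which the barycentre map is continuous and linear. If $C$ is locally convex, the same holds for Choquet barycentres.*

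*Proof.* Taking $\mu=\nu$ in Proposition 2 shows that every lower point of $\nu$ is below every upper point. This gives uniqueness, and Proposition 2 then gives continuity. By their definitions, lower and upper points are preserved by sums and scalar multiples. This gives linearity.

The same argument applies to Choquet barycentres in a locally convex cone, once we know that they are lower points. Let $b$ be a Choquet barycentre of $\nu$, let $p\in LC$ be sublinear, and let $0<r<p(b)$. Choose an open convex $A$ with $b\in A\subseteq\{p>r\}$. Then $rM_A\le p$, so (F3) gives an lsc linear $\Lambda$ between these maps. Hence
$$r\le\Lambda(b)=\int\Lambda\,d\nu\le\int p\,d\nu .\qquad\square$$

For any submonad $T$ containing $V_s$, the space $TX$ is a subcone of $VX$, because $\sum a_i\nu_i=m(\sum a_i\delta_{\nu_i})$.

**Proposition 4.** *Let $T$ be splitting, $C$ a topological cone, and $F:TX\to C$ continuous and linear. Put $f(x)=F(\delta_x)$. For every $\nu\in TX$, the point $F(\nu)$ is a Jensen barycentre of $f_*\nu$.*

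For $T=V$ and $C=\overline{\mathbb R}_+$, this is the Schröder–Simpson theorem. The directedness argument below is in the spirit of its proofs in [K12, G15].

*Proof. Lower point.* Let $p\in LC$ be sublinear and let $0\le r<p(F\nu)$. Apply Lemma 1(a) to an open $O\subseteq VX$ whose trace on $TX$ is $\{p\circ F>r\}$. For every choice of points $x_k\in W_k$,
$$r<p\Big(F\Big(\sum a_k\delta_{x_k}\Big)\Big)\le\sum a_k\,p(f(x_k)).$$
Taking infima gives
$$r\le\sum a_k\inf_{W_k}p\circ f\le\sum a_k\int p\circ f\,d\nu_k\le\int p\circ f\,d\nu .$$

*Upper point.* Let $q$ be monotone and superlinear, and let $h\le q$ be lsc. The map $\psi=q\circ F$ is monotone and superlinear. Put
$$H=\Big\{g\in LX:\int g\,d\mu\le\psi(\mu)\text{ for all }\mu\in TX\Big\}.$$
This set contains $0$ and is closed under directed suprema. It is also closed under binary maxima. Indeed, if $g,g'\in H$ and $r<\int\max(g,g')\,d\mu$, splitting gives $\mu_1+\mu_2\le\mu$ with
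$$r<\int g\,d\mu_1+\int g'\,d\mu_2\le\psi(\mu_1)+\psi(\mu_2)\le\psi(\mu).$$
So $H$ has a largest element $g_0$.

Let $x\in X$ and $0<c<h(f(x))$. By Lemma 1(b), there is an open $W\ni x$ such that $\psi(\mu)\ge h(F\mu)>c$ for all $\mu\in TX$ with $\mu(W)\ge1$. By homogeneity, $\psi(\mu)\ge c\,\mu(W)$ for all $\mu\in TX$. Thus $c\chi_W\in H$, so $g_0(x)\ge c$.

It follows that $h\circ f\le g_0$, and hence $\int h\circ f\,d\nu\le q(F\nu)$. $\square$

**Proof of Theorem A.**

*Splitting.* Let $r<\int\max(g,h)\,d\nu$. Suppose first that $V_s\subseteq T\subseteq V_p$. By (F5), we may replace $\nu$ by a smaller simple valuation while keeping the inequality. Then divide its atoms according to whether $g\ge h$.

For $T=V$, we may replace $\nu$ by a smaller bounded valuation, and $g,h$ by smaller lsc functions taking finitely many values, all finite. Then $E=\{g\ge h\}$ lies in the Boolean algebra of (F2). Take $\nu_1=\nu_E$ and $\nu_2=\nu_{X\setminus E}$.

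*1 ⇒ 2.* A structure map $\alpha$ is linear, because
$$\alpha\Big(\sum a_i\nu_i\Big)=\alpha\Big(m\Big(\sum a_i\delta_{\nu_i}\Big)\Big)=\alpha\Big(\sum a_i\delta_{\alpha(\nu_i)}\Big)=\sum a_i\alpha(\nu_i).$$

*2 ⇒ 3.* By Proposition 4, $\alpha(\nu)$ is a Jensen barycentre of $\nu$. Given an open $U\ni x$, Lemma 1(b) gives an open $W\ni x$ with $\alpha(\{\mu\in TC:\mu(W)\ge1\})\subseteq U$. This image is convex and contains $W$. So $C$ is weakly locally convex.

*3 ⇒ 1.* By Corollary 3, the Jensen barycentre map $\beta:TC\to C$ is continuous and linear, and it extends $s\mapsto\bar s$. Apply Proposition 4 to $F=\beta\circ m:TTC\to C$, for which $f=\beta$. By uniqueness of Jensen barycentres, $\beta(m\varpi)=\beta(\beta_*\varpi)$. So $\beta$ is a structure map. The two preceding implications show that it is the only one.

*Morphisms.* An algebra morphism commutes with $s\mapsto\bar s$, so it is linear. Conversely, let $g:C\to D$ be a continuous linear map between $T$-algebras. Proposition 4, applied to $g\circ\beta_C$, gives $g(\beta_C\nu)=\beta_D(g_*\nu)$.

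*Locally convex cones.* Condition 3 provides Choquet barycentres. Conversely, if they exist for all $\nu\in TC$, then Corollary 3 gives condition 2. $\square$

**Remark.** For $T=V_{\mathcal K}$, one recovers the description in [JM] by two of its elementary steps. Condition 2 makes $C$ a retract of a $\mathcal K$-space, hence a $\mathcal K$-space. Conversely, on a weakly locally convex $\mathcal K$-cone, the map $s\mapsto\bar s$ extends continuously to $V_{\mathcal K}C$. The extension is linear by uniqueness of extensions, applied one variable at a time.

## 4. Proofs of Theorems B and C

In this section $C$ is a topological cone. Let $\operatorname{Low}(\nu)$ be the set of lower points of $\nu$. It is closed, contains $0$, and increases with $\nu$. Also $\sum a_k\operatorname{Low}(\nu_k)\subseteq\operatorname{Low}(\sum a_k\nu_k)$.

**Proposition 5.** *Let $C$ be sober and weakly locally convex. Suppose that $\operatorname{Low}(\nu)$ meets $\operatorname{conv}W$ whenever $\nu\in VC$ is bounded, $W$ is open and $\nu(W)>1$. Then $C$ is a $V$-algebra.*

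*Proof.* Fix $\nu\in VC$. We first show:
$$\text{every open }O\ni\nu\text{ contains a simple }s\text{ with }\bar s\in\operatorname{Low}(\nu). \tag{2}$$
Take $a_k,W_k,\nu_k$ from Lemma 1(a). By hypothesis, there are simple probability valuations $s_k$ with atoms in $W_k$ and with $\bar s_k\in\operatorname{Low}(\nu_k)$. Then $s=\sum a_ks_k$ satisfies (2).

Suppose that open sets $U_1,U_2$ both meet $\operatorname{Low}(\nu)$. Let $O_1,O_2$ be the neighbourhoods of $\nu$ given by Proposition 2, and apply (2) to $O_1\cap O_2$. Since $\bar s$ is an upper point of $s$, it lies in $U_1\cap U_2\cap\operatorname{Low}(\nu)$. So $\operatorname{Low}(\nu)$ is irreducible. By sobriety, it equals ${\downarrow}b$ for some $b$.

It remains to show that $b$ is an upper point. Let $h\le q$ be as in the definition, and let $r<\int h\,d\nu$. Apply (2) to $\{\mu:\int h\,d\mu>r\}$. Then
$$r<\int h\,ds\le q(\bar s)\le q(b).$$
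Thus $b$ is a Jensen barycentre of $\nu$, and Theorem A applies. $\square$

We find lower points by a minimax argument.

**Lemma 6.** *Let $\emptyset\ne A\subseteq Q\subseteq C$, with $A$ convex and $Q$ compact. If $\inf_Ap\le\int p\,d\nu$ for every sublinear $p\in LC$, then $Q$ meets $\operatorname{Low}(\nu)$.*

*Proof.* Let $p_1,\dots,p_n\in LC$ be sublinear, with finite integrals $I_j=\int p_j\,d\nu$, and let $\varepsilon>0$. By compactness, it suffices to find $x\in A$ with $p_j(x)\le I_j+\varepsilon$ for all $j$.

The set
$$Z=\{z\in\mathbb R^n:\ \exists x\in A\ \forall j\ \ p_j(x)\le z_j\}$$
is convex and upward closed. It is nonempty, by the hypothesis applied to $\sum p_j$. Suppose that $z^0=(I_j+\varepsilon)_j$ is not in $Z$. Finite-dimensional separation gives $c_j\ge0$ with $\sum c_j=1$ and $c\cdot z\ge c\cdot z^0$ for all $z\in Z$.

Choose $\eta>0$ with $\eta\sum I_j<\varepsilon$, and put $p=\sum(c_j+\eta)p_j$. Then $\int p\,d\nu<c\cdot z^0$, so $p(x)<c\cdot z^0$ for some $x\in A$. The vector $z=(p_j(x))_j$ is therefore finite, lies in $Z$, and satisfies $c\cdot z<c\cdot z^0$. This is a contradiction. $\square$

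For nonempty compact $Q\subseteq C$, put
$$P(Q)=\{\nu\in VC:\nu(U)\ge1\text{ for all open }U\supseteq Q\}.$$
Since $h\ge c\chi_{\{h>c\}}$, we have $\int h\,d\nu\ge\min_Qh$ for all $\nu\in P(Q)$ and $h\in LC$.

**Lemma 7.** *Let $(\mu_i)$ be a family in $VC$ and $\mathcal U$ an ultrafilter on its index set. If $\lim_{\mathcal U}\mu_i(U)\ge1$ for every open $U\supseteq Q$, then $(\mu_i)$ converges along $\mathcal U$ to a member of $P(Q)$. In particular, $P(Q)$ is compact.*

*Proof.* Give $LC$ its Scott topology, for which its cone operations are separately continuous. The map $h\mapsto\min_Qh$ is superlinear, and it is Scott continuous because $Q$ is compact. By the hypothesis, it lies below the linear map $h\mapsto\lim_{\mathcal U}\int h\,d\mu_i$.

By (F3), there is a Scott-continuous linear $\Lambda$ between these two maps. Then $\nu(U)=\Lambda(\chi_U)$ defines a member of $P(Q)$. It satisfies $\nu(U)\le\lim_{\mathcal U}\mu_i(U)$ for all open $U$, which is the required convergence. $\square$

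**Proof of Theorem B.** Let $(C,\beta)$ be a $V$-algebra. It is weakly locally convex by Theorem A, and sober because it is a retract of $VC$.

Let $Q\subseteq W$, with $Q$ compact and $W$ open. We may assume $Q\neq\emptyset$. The set $K=\beta(P(Q))$ is compact and convex, and contains $Q$. We show that it lies in $A={\uparrow}\operatorname{conv}W$. We may assume $0\notin A$, since otherwise $A=C$.

The open sets $W_t=\{x:tx\in W\}$, for $0<t<1$, increase with $t$ and cover $Q$. So one of them contains $Q$. For this $t$ we have $t^{-1}\chi_{W_t}\le M_A$. If $\nu\in P(Q)$, the upper point inequality gives $M_A(\beta\nu)\ge1/t>1$. Hence $\beta\nu\in A$.

For the converse, we check the hypothesis of Proposition 5. Let $\nu$ be bounded, with $\nu(W)>1$. Tightness gives a nonempty compact $Q\subseteq W$ with $\nu\in P(Q)$. Take $K$ from the Krein property. Then $\inf_Kp\le\min_Qp\le\int p\,d\nu$ for all $p\in LC$, so $K$ meets $\operatorname{Low}(\nu)$ by Lemma 6. Since $K\subseteq{\uparrow}\operatorname{conv}W$ and $\operatorname{Low}(\nu)$ is a lower set, $\operatorname{conv}W$ meets $\operatorname{Low}(\nu)$ too. $\square$

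**Lemma 8.** *Let $C$ be weakly locally convex. If $K\subseteq U$, with $K$ nonempty, compact and convex and $U$ open, then $\operatorname{conv}W\subseteq U$ for some open $W\supseteq K$.*

*Proof.* Otherwise, for each open $W\supseteq K$ choose a simple probability valuation $s_W$ with atoms in $W$ and with $\bar s_W\notin U$. By Lemma 7, this net converges, along an ultrafilter containing its tails, to some $\nu\in P(K)$. By Lemma 6, $\nu$ has a lower point in $K\subseteq U$. Proposition 2 then gives $\bar s_W\in U$ for some $W$, a contradiction. $\square$

**Proof of Theorem C.** Each of the other three conditions implies weak local convexity. So let $C$ be locally compact, sober and weakly locally convex.

*$C$ is a $V$-algebra.* Let $\nu$ be bounded, with $\nu(W)>1$. Each point of $W$ has a compact neighbourhood inside $W$, and this contains a convex neighbourhood of the point. By Scott continuity of $\nu$, there are therefore finitely many chains of nonempty sets
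$$U_k\subseteq A_k\subseteq Q_k\subseteq W,$$
with $U_k$ open, $A_k$ convex, $Q_k$ compact, and $M=\nu(\bigcup U_k)>1$.

Put $E_k=U_k\setminus\bigcup_{j<k}U_j$ and $a_k=\tilde\nu(E_k)/M$, so that $\sum a_k=1$. The set $A=\sum a_kA_k$ is convex, the set $Q=\sum a_kQ_k$ is compact, and $A\subseteq Q\subseteq\operatorname{conv}W$. For sublinear $p\in LC$,
$$\inf_Ap\le\sum a_k\inf_{U_k}p\le\sum\int p\,d\nu_{E_k}\le\int p\,d\nu .$$
By Lemma 6 and Proposition 5, $C$ is a $V$-algebra. By Theorem B, it has the Krein property.

*$C$ is locally convex and locally convex-compact.* Let $U\ni x$ be open, and put $K_0=\{x\}$. Given a nonempty compact convex $K_n\subseteq U$, Lemma 8 gives an open $W\supseteq K_n$ with $\operatorname{conv}W\subseteq U$. Local compactness gives a compact $Q\subseteq W$ with $K_n\subseteq\operatorname{int}Q$. The Krein property gives a compact convex $K_{n+1}$ with $Q\subseteq K_{n+1}\subseteq U$.

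Thus $K_n\subseteq\operatorname{int}K_{n+1}$ for all $n$. So $K_1$ is a compact convex neighbourhood of $x$ inside $U$, and $\bigcup_nK_n$ is an open convex one.

Finally, stably compact spaces are locally compact and sober, and they form a full subcategory to which $V$ restricts [CEK]. The conjecture follows. $\square$

## 5. Proof of Theorem D

For part 1, we construct a cone $D$ of functions with pointwise integration, and a nonlinear idempotent map $R:D\to D$ compatible with integration. The example is the image of $R$.

### Two ordered sets

Let $B$ consist of the pairs $(k,l)$, where $k\le0$ is an integer and $l\in\mathbb N\cup\{\infty\}$, with $l=\infty$ allowed only for even $k$. Call $k$ the *row* of $(k,l)$. Define
$$(k,l)\le(k',l')\iff k\le k',\ \ l\le l',\ \text{ and } l=l'\text{ if }k=k'\text{ is odd}.$$
So even rows are chains and odd rows are antichains. Write $u\prec v$ if $u\le v$ and $u,v$ do not lie in the same even row.

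For $j\in\mathbb N$, put $u^j=(k,j)$ if $u=(k,\infty)$, and $u^j=u$ otherwise. Suppose $u\prec v$, and fix $j$. Then:

* **(B1)** If $u'\le u$ and $v\le v'$, then $u'\prec v'$.
* **(B2)** $u^j\prec v^i$ for all large $i$.
* **(B3)** $u^j\prec w\prec v$ for some $w\in B$.

(B1) is immediate. (B2) follows from (B1) unless $v=(k',\infty)$. In that case $u^j$ lies in a lower row and has finite second coordinate, which suffices. For (B3), take $w=v$ if the row of $v$ is odd, and $w=u^j$ if the row of $u$ is odd. If both rows are even and $u^j=(k,l)$, take $w=(k+1,l)$.

Let $S$ be the set of sequences $\sigma=(\sigma_n)_{n\in\mathbb N}$ in $B$ such that $\sigma_n$ has second coordinate $\infty$ for all but finitely many $n$. Order $S$ coordinatewise, and define
$$\sigma\prec\tau\iff \sigma_n\prec\tau_n\text{ for all }n,\ \text{ and }\ \operatorname{row}(\tau_n)-\operatorname{row}(\sigma_n)\to\infty .$$
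Let $\sigma^{N,j}$ be obtained from $\sigma$ by replacing $\sigma_n$ with $\sigma_n^j$ for all $n<N$. It lies below $\sigma$ and increases with $j$. We have:

* **(S1)** If $\sigma'\le\sigma\prec\tau\le\tau'$, then $\sigma'\prec\tau'$.
* **(S2)** If $\sigma\prec\tau$ and $N,j$ are given, then $\sigma^{N,j}\prec\tau^{N,i}$ for all large $i$.
* **(S3)** If $\sigma\prec\tau$, there is $N$ such that, for every $j$, some $\rho\in S$ satisfies $\sigma^{N,j}\prec\rho\prec\tau$.
* **(S4)** For every $\tau$ there is $\sigma\prec\tau$. Given $n$ and $u\prec\tau_n$, we may also require $\sigma_n=u$.

(S1) and (S2) follow from (B1) and (B2).

For (S3), choose $N$ such that for $n\ge N$ we have $\sigma_n=(k_n,\infty)$ and $\tau_n=(k_n+d_n,\infty)$ with $d_n\ge4$. For these $n$, put $\rho_n=(k_n+2\lfloor d_n/4\rfloor,\infty)$. Both resulting row gaps are positive and tend to infinity. For $n<N$, use (B3).

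For (S4), lower the row of each $\tau_i$ by $2i+2$. If required, then replace the $n$-th term by $u$.

### The algebra

Let $D$ be the set of monotone maps $\varphi:S\to\overline{\mathbb R}_+$ such that
$$\varphi(\sigma)=\sup_j\varphi(\sigma^{N,j})\quad\text{for all }\sigma\text{ and }N. \tag{3}$$
It is a topological subcone of the product $\overline{\mathbb R}_+^{\,S}$. Define
$$I(\nu)(\sigma)=\int\varphi(\sigma)\,d\nu(\varphi)\quad(\nu\in VD),\qquad (R\varphi)(\tau)=\sup_{\sigma\prec\tau}\varphi(\sigma)\quad(\varphi\in D).$$

By (F1), $I$ is a continuous linear map $VD\to D$ with $I(\delta_\varphi)=\varphi$. By (S1), (S2) and (3), $R$ maps $D$ into $D$. The map $R$ is continuous, since each of its coordinates is a supremum of lsc maps. It is monotone and homogeneous, and $R\varphi\le\varphi$.

It is also idempotent. Indeed, for $\sigma\prec\tau$, (S3) gives
$$\varphi(\sigma^{N,j})\le R\varphi(\rho)\le RR\varphi(\tau),$$
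and (3) then gives $\varphi(\sigma)\le RR\varphi(\tau)$.

A supremum of integrals is at most the integral of the supremum, so $RI(\nu)\le I(R_*\nu)\le I(\nu)$. Applying $R$ gives
$$RI(R_*\nu)=RI(\nu). \tag{4}$$

Let $C=R(D)$ with the subspace topology, and let $e:C\to D$ be the inclusion. Put $J=I\circ e_*$ and $\alpha=R\circ J:VC\to C$. Then $\alpha$ is continuous and $\alpha(\delta_\varphi)=\varphi$. For $\varpi\in VVC$, (F1) gives $J(m\varpi)=I(J_*\varpi)$. By (4),
$$\alpha(m\varpi)=RI(J_*\varpi)=RI(R_*J_*\varpi)=\alpha(\alpha_*\varpi).$$

So $(C,\alpha)$ is a $V$-algebra, and hence a sober, weakly locally convex topological cone. Its addition is $(\varphi,\psi)\mapsto R(\varphi+\psi)$, and its scalar multiplication is pointwise. Applying (4) to simple valuations shows that $R:D\to C$ is linear. By (S4), $C$ contains the constant functions $\mathbf 1$ and $\mathbf 2$.

### Linear functionals do not separate $\mathbf 1$ from $\mathbf 2$

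Suppose that some linear $\Lambda\in LC$ has $\Lambda(\mathbf 1)\ne\Lambda(\mathbf 2)$. Then $0<\Lambda(\mathbf 1)<\infty$, and we may assume $\Lambda(\mathbf 1)=1$. The functional $\Lambda'=\Lambda\circ R$ on $D$ is lsc and linear, and $\Lambda'\circ R=\Lambda'$.

By lower semicontinuity at $\mathbf 1$, there is a finite $E\subseteq S$ such that $\Lambda'(\varphi)>1/2$ whenever $\varphi\ge1$ on $E$. Fix $n$ such that $\sigma_n$ has second coordinate $\infty$ for every $\sigma\in E$.

Call $U\subseteq B$ *open* if it is an upper set and each $u\in U$ has some $u^j\in U$. For such $U$, the map $\varphi_U(\sigma)=\chi_U(\sigma_n)$ lies in $D$. Put $\mu(U)=\Lambda'(\varphi_U)\in[0,1]$. Since $\Lambda'$ is linear and lsc, $\mu$ is monotone and modular, and it preserves unions of increasing sequences.

For integers $k\le1$ and $j\ge0$, the set
$$U_{k,j}=\{(k',l)\in B:k'\ge k,\ l\ge j\}$$
is open, and it decreases with $j$. Put $c_k=\lim_j\mu(U_{k,j})$. Then $c_1=0$, since $U_{1,j}$ is empty. By the choice of $E$ and $n$, we have $c_k\ge1/2$ for all sufficiently negative $k$. We obtain a contradiction by showing that $c_k=c_{k+1}$ for all $k\le0$.

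*Even $k$.* If $u\in U_{k,j}$ and $u\prec v$, then $v\in U_{k+1,j}$. Conversely, every $v\in U_{k+1,j}$ satisfies $(k,j)\prec v$. By (S4), it follows that $R\varphi_{U_{k,j}}=\varphi_{U_{k+1,j}}$. Hence $\mu(U_{k,j})=\mu(U_{k+1,j})$.

*Odd $k$.* The sets $G_j=U_{k+1,0}\cup\{(k,l):l<j\}$ are open, because row $k$ is an antichain. They increase to $U_{k,0}$, because row $k$ has no point with $l=\infty$. Also $G_j\cup U_{k,j}=U_{k,0}$ and $G_j\cap U_{k,j}=U_{k+1,j}$. By modularity,
$$\mu(U_{k,j})-\mu(U_{k+1,j})=\mu(U_{k,0})-\mu(G_j)\longrightarrow0 .$$

This gives the contradiction. So $\mathbf 1$ and $\mathbf 2$ are both Choquet barycentres of $\delta_{\mathbf 1}$. By Corollary 3, $C$ is not locally convex. This proves part 1.

### A topological cone that is not weakly locally convex

We use the idea behind pathological submeasures [HC]. For $N\ge1$, let $Y_N$ be the set of $N$-element subsets of $\{1,\dots,2N\}$, and let $Y$ be the disjoint union of the $Y_N$. For $1\le j\le 2N$, put $A_{N,j}=\{y\in Y_N:j\in y\}$. For $A\subseteq Y$, define
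$$\theta(A)=\sup_N\frac1N\min\Big\{|J|:A\cap Y_N\subseteq\bigcup_{j\in J}A_{N,j}\Big\}.$$
The function $\theta$ is monotone and subadditive, and it vanishes exactly on the empty set. We have $\theta(A_{N,j})=1/N$. Also $\theta(Y_N)>1$, since any set of at most $N$ indices is disjoint from some $y\in Y_N$.

On the cone of bounded functions $Y\to\mathbb R_+$, put
$$d(f,g)=\inf\{\varepsilon>0:\theta(\{f-g>\varepsilon\})\le\varepsilon\}.$$
Subadditivity of $\theta$ gives the triangle inequality, and also
$$d(f+f',g+g')\le d(f,g)+d(f',g').$$
Moreover, $d(f,g)=0$ if and only if $f\le g$. So the balls $\{g:d(f,g)<\varepsilon\}$ form a base for a $T_0$ topology in which addition is jointly continuous.

Scalar multiplication is continuous at $(0,f)$, because the only neighbourhood of $0$ is the whole cone. Now let $0<\eta<r$, $t>r-\eta$ and $d(f,g)<\eta$. Outside a set $A$ with $\theta(A)\le\eta$, we have
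$$rf-tg\le\eta f+(r-\eta)(f-g)\le\eta(\sup f+r).$$
This gives continuity at $(r,f)$. So we have a topological cone.

Every neighbourhood of $\mathbf 1$ contains, for large $N$, all $2N$ functions $\mathbf 1-\chi_{A_{N,j}}$. Their average is $g=\mathbf 1-\frac12\chi_{Y_N}$, and $d(\mathbf 1,g)=1/2$. Hence the open ball of radius $1/2$ about $\mathbf 1$ contains no convex neighbourhood of $\mathbf 1$. This proves part 2. $\square$

## References

[BGJL] M. de Brecht, J. Goubault-Larrecq, X. Jia, Z. Lyu, Domain-complete and LCS-complete spaces, *Electron. Notes Theor. Comput. Sci.* 345 (2019).

[CEK] B. Cohen, M. Escardó, K. Keimel, The extended probabilistic powerdomain monad over stably compact spaces, *TAMC 2006*, LNCS 3959, 566–575.

[G15] J. Goubault-Larrecq, A short proof of the Schröder–Simpson theorem, *Math. Structures Comput. Sci.* 25 (2015).

[G25] J. Goubault-Larrecq, Semitopological barycentric algebras, arXiv:2512.12865.

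[GJ19] J. Goubault-Larrecq, X. Jia, Algebras of the extended probabilistic powerdomain monad, *Electron. Notes Theor. Comput. Sci.* 345 (2019), 37–61.

[GJ24] J. Goubault-Larrecq, X. Jia, A cone-theoretic barycenter existence theorem, *Log. Methods Comput. Sci.* 20(4) (2024), 7:1–7:15.

[H] R. Heckmann, Spaces of valuations, *Ann. New York Acad. Sci.* 806 (1996).

[HC] W. Herer, J. P. R. Christensen, On the existence of pathological submeasures and the construction of exotic topological groups, *Math. Ann.* 213 (1975).

[JM] X. Jia, M. Mislove, Completing simple valuations in K-categories, *Topology Appl.* 318 (2022), 108192; arXiv:2002.01865.

[K08] K. Keimel, Topological cones: functional analysis in a $T_0$-setting, *Semigroup Forum* 77 (2008).

[K12] K. Keimel, Locally convex cones and the Schröder–Simpson theorem, *Quaest. Math.* 35 (2012).

[L] J. D. Lawson, Embeddings of compact convex sets and locally compact cones, *Pacific J. Math.* 66 (1976), 443–453.

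[Rb] J. W. Roberts, The embedding of compact convex sets in locally convex spaces, *Canad. J. Math.* 30 (1978).

[Rt] W. Roth, Hahn–Banach type theorems for locally convex cones, *J. Austral. Math. Soc. Ser. A* 68 (2000).
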